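\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\title[Positivity of the change of canonical divisors]
{Positivity of the change of canonical divisors under purely inseparable base changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G17, 14E30, 14C20.}
\keywords{imperfect field, geometrically non-reduced, semi-ample}
\newcommand{\red}{{\operatorname{red}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

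\begin{document}

\begin{abstract}
Let $X$ be a normal variety over an imperfect field, let $W$ be the reduced
structure of its base change to the perfect closure, and let $f:Y\to X$ be the
morphism from the normalization of $W$.
Tanaka proved that $f^*K_X-K_Y$ is linearly equivalent to an effective divisor.
We prove that $K_Y+B+M\sim f^*K_X$, where $B$ is twice the delta invariant of $W$
and a multiple of $M$ is movable.
There are three further results.
First, $f^*K_X-K_Y$ is semi-ample if $X$ is regular and $W$ is normal and Cohen--Macaulay.
Second, in characteristic $p>\binom{\dim X+2}{2}$, the geometric non-reducedness of $X$
is pulled back from a variety of general type.
Third, in the first result neither the Cohen--Macaulay condition
nor the passage to a multiple can be avoided.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $k$ of characteristic $p>0$ with perfect closure $k_\infty$,
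and a normal variety $X$ over $k$.
Put $W:=(X\otimes_k k_\infty)_{\red}$, let $\nu:Y\to W$ be the normalization,
and write $f:Y\to X$ for the induced morphism.
Tanaka \cite[Theorem~1.1]{T1} proved that $f^*K_X-K_Y$ is linearly equivalent to an effective divisor,
and Patakfalvi--Waldron \cite[Theorem~1.1]{PW} proved that this divisor can be taken divisible by $p-1$.
Our subject is the base locus of $f^*K_X-K_Y$ and of its multiples.

The variety $Y$ is obtained by a reduction followed by a normalization,
and we separate the contributions of the two.
For a prime divisor $Q$ on $Y$ with generic point $\eta$, put $w:=\nu(\eta)$ and
$$\delta_Q:=\frac{\length_{\MO_{W,w}}(\MO_{Y,\eta}/\MO_{W,w})}{[\kappa(\eta):\kappa(w)]},
\qquad B:=\sum_Q 2\delta_Q\,Q.$$
Thus $B$ depends only on the singularities of $W$,
and $B=0$ exactly when $W$ is regular in codimension one.
Our main result says that what remains after subtracting $B$ moves.

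\begin{thm}[Main theorem, Theorem~\ref{main}]\label{0main}
There exist an effective $\Z$-divisor $D$ and an effective $\Q$-divisor $M$ on $Y$,
a power $d$ of $p$, and a rational map $\varphi:X\dashrightarrow\PP^N_k$ such that
$$K_Y+B+M\sim f^*K_X,\qquad B+M=(p-1)D,$$
and the following hold.
\begin{enumerate}
\item $\frac d2M=f^*\varphi^*H$ for a hyperplane $H$.
In particular, $|\frac d2M|$ has no fixed component.
\item $\varphi$ is defined at $x\in X$ if and only if $W\to X$ is flat over $x$.
If $X$ is regular at $x$, this means that $W$ is Cohen--Macaulay at the point over $x$.
\item Let $V$ be the closure of the image of $\varphi$.
For a field $k\subset L\subset K(X)$, the ring $K(X)\otimes_L Lk_\infty$ is reduced
if and only if $L\supset K(V)$.
\end{enumerate}
\end{thm}

Part (3) says that the geometric non-reducedness of $X$ is pulled back from $V$,
and from no variety with a smaller function field.
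The first application replaces effectivity by semi-ampleness.

\begin{thm}[Theorem~\ref{semiample}]\label{0semiample}
Suppose that $X$ is regular.
Then $|d(f^*K_X-K_Y)|$ has no base point over the locus where $W$ is normal and Cohen--Macaulay.
In particular, if $W$ is normal and Cohen--Macaulay, then $f^*K_X-K_Y$ is semi-ample.
\end{thm}

For instance, if $X$ is a regular Fano variety and $W$ is smooth,
then $W$ is a Fano variety (Corollary~\ref{fano}).

The second application is a lower bound for $D$ in terms of $K_Y$.
It restricts the varieties $V$ that can occur.

\begin{thm}[Theorem~\ref{lower}, Corollary~\ref{gentype}]\label{0lower}
Put $n:=\dim V$.
\begin{enumerate}
\item If $K(V)=K(X)$, then $K_Y+\frac{n(n+3)}2D$ is linearly equivalent to an effective divisor.
\item If $p>\binom{n+2}2$, then every proper normal model of $V$ has big canonical divisor.
\end{enumerate}
\end{thm}

\begin{rem}
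The coefficient in (1) is optimal whenever $n=p-1$ (Example~\ref{sharp}).
The conclusion of (2) can fail whenever $n<p\leq\binom{n+1}2+2$ (Example~\ref{weighted}).
So the range of primes in (2) is optimal for $n\leq3$, and its leading term is optimal in general.
We do not determine the exact range for every $n$.
\end{rem}

The best statement one could hope for is that $|f^*K_X-K_Y|$ is base point free
as soon as $X$ is regular and $W$ is normal.
Theorem~\ref{0semiample} falls short of it in two respects, and both are unavoidable.

\begin{thm}[Theorems~\ref{not-nef} and \ref{not-free}]\label{0counter}
\
\begin{enumerate}
\item In characteristic three, there is a regular quasi-projective variety $X$
such that $W$ is normal and $f^*K_X-K_Y$ has negative degree on a proper curve.
\item In characteristic two, there is a regular projective curve $X$
such that $W$ is smooth and $|f^*K_X-K_Y|$ has a base point.
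\end{enumerate}
\end{thm}

\medskip
\textbf{Proof of the main theorem:}
Choose a finite extension $k'/k$ over which $W$ and $Y$ have models $W'$ and $Y'$,
and let $d$ be the degree of $Y'\to X$.
As in \cite{Sch} and \cite{T1}, we reach $K(Y')$ from $K(X)$
by adjoining constants $t_1,\dots,t_m\in k'$, each of degree $p$.
The $d=p^m$ monomials in the $t_i$ with exponents less than $p$ give inclusions
$$\MO_X^{\oplus d}\subset\MO_{W'}\subset\MO_{Y'}$$
of $\MO_X$-modules of rank $d$, and we take determinants.
A lemma of Tate shows that the composite inclusion contributes $\frac d2(f^*K_X-K_Y)$.
The second inclusion contributes $\frac d2B$.
Hence the remainder is $\det\MO_{W'}$.
The key point is that the $\MO_X$-module $\MO_{W'}$ is generated by the constants $k'$.
It therefore defines a rational map $\varphi$ to a Grassmannian,
and its determinant is the pull-back of the Pl\"ucker line bundle.

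\medskip
\textbf{Related results:}
The factor $p-1$ goes back to Tate \cite{Tate}, for curves.
When $X$ is geometrically reduced, $M=0$ and $B$ is the conductor,
so Theorem~\ref{0main} gives nothing beyond \cite[Theorems~1.1 and 1.2]{PW}.
In another direction, \cite[Theorem~1.1]{T2} writes $D$, up to linear equivalence,
as a sum of several nonzero effective divisors.
For curves, the effects of reduction and normalization on the Euler characteristic
are also separated in \cite[Proposition~2.11]{Wang}.

The closest earlier result is due to Ji--Waldron \cite[Theorem~1.1]{JW},
and the idea that non-reducedness produces a movable part and a universal map is theirs.
They treat extensions $L/k$ of height one, that is, $L\subset k^{1/p}$.
For these they construct a linear system $\mathfrak C$
such that the canonical divisor changes by $(p-1)\mathfrak C$,
and its fixed part has the same support as the conductor of $(X\otimes_kL)_{\red}$.
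Iterating this along $k\subset k^{1/p}\subset k^{1/p^2}\subset\cdots$
picks up the conductors of all the intermediate varieties.
By Theorem~\ref{0counter}(2), the resulting fixed part can be nonzero although $W$ is smooth.
Theorem~\ref{0main} has no restriction on the height,
gives the coefficients of $B$ explicitly, and controls base points in every codimension.
Even in height one, $B$ can be much smaller than the fixed part of $(p-1)\mathfrak C$
(Example~\ref{cusp}).

Part (4) of \cite[Theorem~1.1]{JW} (arXiv version) asserts that
the movable part of $\mathfrak C$ already defines a map whose generic fiber stays reduced,
as in Theorem~\ref{0main}(3).
Example~\ref{weighted} shows that this is not correct as stated, and that a multiple is needed.

As a field, $K(V)$ is the minimal form of $K(X)/k$ in the sense of Deveney--Mordeson \cite{DM}.
The proof of Theorem~\ref{0lower} uses second fundamental forms
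in the way they are used to bound the instability of Frobenius pull-backs (cf.\ \cite{Langer}).
The polynomials in the proof of Theorem~\ref{0counter}(2) are modelled on
invariant jet differentials (cf.\ \cite{Dem}).

\section{Preliminaries}

\subsection{Notation}
A \emph{variety} is an integral separated scheme of finite type over a field.
The symbols $k,k_\infty,X,W,Y,f,B$ keep their meaning from the introduction, and $K:=K(X)$.
The schemes $X$, $W$ and $Y$ are homeomorphic (\cite[Lemma~2.2]{T1}).
Composite fields are taken inside $K(Y)=Kk_\infty$.
Weil divisors are pulled back by discarding a closed subset of codimension at least two.

For canonical divisors we follow \cite[Section~2.3]{T1}.
They are unchanged when the base field is replaced by a finite extension
contained in the global functions,
and on the regular locus they commute with base change.
For a finite flat morphism $g:X'\to X$ of regular varieties, duality gives
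$$\omega_{X'/X}:=\mathcal Hom_{\MO_X}(\MO_{X'},\MO_X)\simeq\MO_{X'}(K_{X'}-g^*K_X).$$

\subsection{Descent to a finite extension}
For a finite extension $k\subset k'\subset k_\infty$, put $W':=(X\otimes_kk')_{\red}$.
Let $Y'$ be its normalization and $g:Y'\to X$ the induced morphism.
We call $k'$ \emph{large} if $Y'$ is geometrically normal over $k'$.
Large extensions exist (see e.g.\ \cite[Section~2.1]{JW}).
If $k'$ is large, then $W'$ is geometrically reduced, being birational to $Y'$. Hence
$$W=W'\otimes_{k'}k_\infty,\qquad Y=Y'\otimes_{k'}k_\infty,$$
and $K_Y$ is the pull-back of $K_{Y'}$.

\subsection{Fields of definition}
Let $F\subset F'$ be fields, $N$ an $F$-vector space, and $I\subset F'\otimes_FN$ an $F'$-subspace.
We say that $I$ is \emph{defined over} an intermediate field $L$
if it is spanned by $I\cap(L\otimes_FN)$.

\begin{lem}\label{fod}
Suppose that $\dim_FN<\infty$.
Let $F(I)\subset F'$ be the residue field of the point of the Grassmannian of $N$ given by $I$.
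\begin{enumerate}
\item $I$ is defined over $L$ if and only if $L\supset F(I)$.
\item If $\partial$ is an $F$-derivation of $F'$ with $(\partial\otimes1)I\subset I$,
then $\partial$ vanishes on $F(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a basis of $N$.
Then $I$ has a unique basis in reduced echelon form, and its entries generate $F(I)$ over $F$.
This gives (1).
In (2), $\partial\otimes1$ sends each vector of this basis to an element of $I$
whose pivot entries vanish, hence to zero.
\end{proof}

\section{Local version of the main theorem}

This section contains the determinant computation, Proposition~\ref{index}.
If $N\subset N'$ are free modules of the same finite rank over a discrete valuation ring $R$,
we write $[N':N]_R$ for the determinant of the inclusion.
It is defined up to a unit, and its valuation is $\length_R(N'/N)$.
Equalities involving this symbol are understood up to units.

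The first lemma is essentially due to Tate \cite{Tate}.

\begin{lem}\label{tate}
Let $R\subset R'$ be a finite extension of discrete valuation rings
whose fraction fields $F\subset F'$ form a purely inseparable extension of degree $p$.
\begin{enumerate}
\item $R'=R[x]$ for some $x$ with $x^p\in R$. In particular, $\Omega_{R'/R}=R'dx$.
\item Take $t\in R'\setminus R$ and write $dt=t'dx$. Then $[R':R[t]]_R=(t')^{p(p-1)/2}$.
\item Let $\rho:F'\to F$ be the coefficient of $t^{p-1}$ in the basis $1,t,\dots,t^{p-1}$.
Then $\Hom_R(R',R)=(t')^{p-1}R'\cdot\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Either the ramification index or the residue degree equals $p$.
Take $x$ to be a uniformizer, respectively a lift of a generator of the residue field,
and apply Nakayama's lemma.

(2) We compute in $F'\otimes_FF'=F'[\xi]/(\xi^p)$, where $\xi:=1\otimes x-x\otimes1$.
Put $\zeta:=1\otimes t-t\otimes1$.
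The bases $(1\otimes x^j)_j$ and $(\xi^j)_j$ differ by a unitriangular matrix,
and so do $(1\otimes t^j)_j$ and $(\zeta^j)_j$.
Since $\zeta\equiv t'\xi \bmod \xi^2$, the determinant is $(t')^{0+1+\dots+(p-1)}$.

(3) We have $\Hom_R(R[t],R)=R[t]\cdot\rho$.
Thus $\Hom_R(R',R)=cR'\cdot\rho$ for some $c$ with $cR'\subset R[t]$.
The inclusion $cR'\subset R[t]$ is dual to $R[t]\subset R'$.
As the norm of $c$ is $c^p$, we get
$$c^p=[R':cR']_R=[R':R[t]]_R^2=(t')^{p(p-1)}.\qedhere$$
\end{proof}

\begin{prop}\label{index}
Let $R=R_0\subset R_1\subset\dots\subset R_m$ be a chain of extensions as in Lemma~\ref{tate}.
Take $t_i\in R_i\setminus R_{i-1}$, and define $t_i'\in R_i$ as there.
Let $A_m$ be the $R$-span of the monomials $t_1^{e_1}\cdots t_m^{e_m}$ with $0\leq e_i<p$. Then
$$[R_m:A_m]_R=(t_1'\cdots t_m')^{p^m(p-1)/2}.$$
\end{prop}

\begin{proof}
Consider
$A_m=\bigoplus_{j<p}A_{m-1}t_m^j\subset\bigoplus_{j<p}R_{m-1}t_m^j\subset R_m$.
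The first inclusion has determinant $[R_{m-1}:A_{m-1}]_R^p$.
The second is $R_{m-1}$-linear, so by Lemma~\ref{tate}(2)
its determinant over $R$ is the norm of $(t_m')^{p(p-1)/2}$ from $R_{m-1}$ to $R$.
This norm is the $p^{m-1}$-th power. We conclude by induction on $m$.
\end{proof}

The next lemma expresses $B$ by lengths over $X$.

\begin{lem}\label{delta}
Let $k'$ be large and put $d:=[Kk':K]$.
Let $Q$ be a prime divisor on $Y$, and let $R\subset R[k']\subset R'$ be the local rings of
$X$, $W'$, $Y'$ under its generic point.
Then $[R':R[k']]_R$ has order $d\,\delta_Q$ along $Q$.
\end{lem}

\begin{proof}
Let $\varpi$ be a uniformizer of $R$ and $e$ its order along $Q$.
With $\eta$ and $w$ as in the definition of $\delta_Q$, we claim that
$$e\cdot\length_RN=d\cdot\frac{\length_{\MO_{W,w}}(N\otimes_{k'}k_\infty)}{[\kappa(\eta):\kappa(w)]}$$
for every $R[k']$-module $N$ of finite length.
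Both sides are additive and $R[k']$ is local,
so both are constant multiples of $\length_{R[k']}N$.
It is therefore enough to test one nonzero module.
For $N=R'/\varpi R'$ we have $N\otimes_{k'}k_\infty=\MO_{Y,\eta}/\varpi$, and both sides equal $ed$.
The case $N=R'/R[k']$ is the lemma.
\end{proof}

\section{Main theorem: the boundary part and the movable part}\label{s-main}

We first construct the objects of Theorem~\ref{0main}.
Fix a large $k'$ and put $K':=Kk'$ and $d:=[K':K]$.
Write $k'/k$ as a tower of extensions of degree $p$, compose it with $K$,
and omit the steps that become trivial. This gives
$$K=K_0\subset K_1\subset\dots\subset K_m=K',\qquad K_i=K_{i-1}(t_i),\quad t_i\in k',$$
with $[K_i:K_{i-1}]=p$ and $d=p^m$.
Let $X_i$ be the normalization of $X$ in $K_i$, so that $X_m=Y'$.
Being algebraic over $k$, the element $t_i$ is a regular function on $X_i$.
By Lemma~\ref{tate}(1), $\Omega_{X_i/X_{i-1}}$ is invertible in codimension one.
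Let $D_i$ be the zero divisor of its nonzero section $dt_i$.
We use the same letter for a divisor and its pull-backs to $Y'$ and $Y$, and put
$$D:=D_1+\dots+D_m,\qquad M:=(p-1)D-B.$$

Next, regard $\mathcal E:=\MO_{W'}$ as an $\MO_X$-module.
It is a torsion-free quotient of $\MO_X\otimes_kk'$ of rank $d$,
hence locally free outside a closed subset of codimension at least two.
So it defines a rational map
$$\varphi:X\dashrightarrow{\rm Gr}\subset\PP\big(\textstyle\bigwedge^d_kk'\big)=\PP^N_k,$$
where ${\rm Gr}$ parametrizes the quotients of rank $d$ of the $k$-vector space $k'$.
Let $V$ be the closure of the image.
The wedge product of the monomials $t_1^{e_1}\cdots t_m^{e_m}$ with $0\leq e_i<p$
defines a hyperplane $H\subset\PP^N_k$.
These monomials form a basis of $K'/K$, so $V\not\subset H$.

\begin{thm}\label{main}
We have $K_Y+B+M\sim f^*K_X$, and the following hold.
\begin{enumerate}
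\item $\frac d2M=f^*\varphi^*H$.
In particular, $M$ is effective and $|\frac d2M|$ has no fixed component.
\item $\varphi$ is defined at $x\in X$ if and only if $W\to X$ is flat over $x$.
If $X$ is regular at $x$, this means that $W$ is Cohen--Macaulay at the point over $x$.
\item For a field $k\subset L\subset K$, the ring $K\otimes_LLk_\infty$ is reduced
if and only if $L\supset K(V)$.
\end{enumerate}
\end{thm}

\begin{proof}
The proof has four steps.

\medskip
\textbf{Step 1:} $K_Y+(p-1)D\sim f^*K_X$.

The coefficient of $t_i^{p-1}$ is a rational section of $\omega_{X_i/X_{i-1}}$.
By Lemma~\ref{tate}(3), its divisor is $-(p-1)D_i$.
Hence $K_{X_i}+(p-1)D_i$ is linearly equivalent to the pull-back of $K_{X_{i-1}}$.
Summing over $i$ gives $K_{Y'}+(p-1)D\sim g^*K_X$, and we pull this back to $Y$.

\medskip
\textbf{Step 2:} Proof of (1).

Let $Q$ be a prime divisor on $Y$, and let $R=R_0\subset\dots\subset R_m$ be
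the local rings of the $X_i$ under its generic point.
With $A_m$ as in Proposition~\ref{index}, we have $A_m\subset R[k']\subset R_m$, so
$$[R_m:A_m]_R=[R_m:R[k']]_R\cdot[R[k']:A_m]_R.$$
The last factor is a local equation of $\varphi^*H$,
because $\varphi^*\MO(1)=\det\mathcal E$ and the stalk of $\mathcal E$ is $R[k']$.
Take orders along $Q$. By Proposition~\ref{index} and Lemma~\ref{delta},
$$\tfrac{d(p-1)}2D=\tfrac d2B+f^*\varphi^*H.$$
This is the formula in (1).
Since $\varphi$ is defined in codimension one, the pull-backs of hyperplanes have no common component.

\medskip
\textbf{Step 3:} Proof of (2).

If $\mathcal E_x$ is free, then $\varphi$ is defined at $x$.
Conversely, suppose that $\varphi$ is defined on a neighborhood $U$ of $x$.
The pull-back of the universal quotient and $\mathcal E|_U$ are torsion-free quotients of
$\MO_U\otimes_kk'$ which agree at the generic point.
Hence they are equal, and $\mathcal E_x$ is free.

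Since $W\to W'$ is faithfully flat, $\mathcal E_x$ is free exactly when $W$ is flat over $x$.
If $\MO_{X,x}$ is regular, then by the Auslander--Buchsbaum formula
$\mathcal E_x$ is free exactly when $W'$ is Cohen--Macaulay over $x$.
This condition is unchanged by extending the base field.

\medskip
\textbf{Step 4:} Proof of (3).

Let $I$ be the kernel of $K\otimes_kk'\to K'$.
By Lemma~\ref{fod}(1), $I$ is defined over $L$ if and only if $L\supset K(V)$.
As $k'$ is large, the nilradical of $K\otimes_kk_\infty$ is $I_\infty:=I\otimes_{k'}k_\infty$.
A basis of $k_\infty/k'$ identifies $I_\infty$ with a direct sum of copies of $I$,
so $I$ and $I_\infty$ are defined over the same fields.
Finally, put $I_L:=I_\infty\cap(L\otimes_kk_\infty)$.
Then $Lk_\infty=(L\otimes_kk_\infty)/I_L$, and therefore
$$K\otimes_LLk_\infty=(K\otimes_kk_\infty)/KI_L.$$
This ring is reduced if and only if $KI_L=I_\infty$,
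that is, if and only if $I_\infty$ is defined over $L$.
\end{proof}

\begin{rem}
By (3) with $L=k$, the variety $X$ is geometrically reduced if and only if $K(V)=k$.
If $X$ is proper and $H^0(X,\MO_X)=k$, then by (1) this is equivalent to $M=0$.
In that case $W=X\otimes_kk_\infty$ is $S_2$, so it is normal if and only if $B=0$.
We recover Tanaka's criterion that $D=0$ exactly when $X$ is geometrically normal.
\end{rem}

The two parts $B$ and $M$ need not be divisible by $p-1$ separately.

\begin{ex}\label{cusp}
Let $p$ be odd, $k':=\mathbb F_p(t_1,t_2)$ and $k:=\mathbb F_p(t_1^p,t_2^p)$. The curve
$$X:=\Spec k[y,w_1,w_2]/(w_1^p+y^2-t_1^p,\ w_2^p+y^3-t_2^p)$$
is regular, since its ring is a localization of $\mathbb F_p[y,w_1,w_2]$.
The substitution $y=x^p$, $w_1=t_1-x^2$, $w_2=t_2-x^3$ gives
$W'=\Spec k'[x^2,x^3]$ and $Y'=\Spec k'[x]$.
Here $\MO_{Y'}=\MO_X[x]$, $d=p$ and $dt_1=2x\,dx$.
If $Q$ denotes the origin, then $D=Q$, $B=2Q$ and $M=(p-3)Q$.
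\end{ex}

\section{Semi-ampleness for regular varieties}

We now read off the base locus from Theorem~\ref{main}.

\begin{thm}\label{semiample}
Suppose that $X$ is regular.
If $W$ is normal and Cohen--Macaulay at $\nu(y)$,
then $y$ is not a base point of $|d(f^*K_X-K_Y)|$.
In particular, if $W$ is normal and Cohen--Macaulay, then $f^*K_X-K_Y$ is semi-ample.
\end{thm}

\begin{proof}
By Theorem~\ref{main}(2), $\varphi$ is defined at $f(y)$.
Choose a hyperplane $H'$ which misses $\varphi(f(y))$.
By Theorem~\ref{main}(1), $dB+2f^*\varphi^*H'$ belongs to the linear system.
It misses $y$, because $B$ lies over the non-normal locus of $W$.
\end{proof}

\begin{cor}\label{fano}
Suppose that $X$ is regular and projective, and that $W$ is normal and Cohen--Macaulay.
If $-K_X$ is ample (resp.\ nef), then so is $-K_W$.
If $K_W$ is ample (resp.\ nef), then so is $K_X$.
\end{cor}

\begin{proof}
We have $Y=W$ and $K_W+M\sim f^*K_X$ with $M$ semi-ample.
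Moreover, a divisor on $X$ is ample (resp.\ nef) if and only if its pull-back by $f$ is.
\end{proof}

\begin{rem}
Normality cannot be omitted.
With $k$ as in Example~\ref{cusp},
let $X$ be the blow-up of $\PP^2_k$ at the closed point $(x^p-t_1^p,\,y^p-t_2^p)$.
Then $W=X\otimes_kk_\infty$ is Cohen--Macaulay, $Y$ is the blow-up of the plane at a rational point,
and $f^*K_X-K_Y$ is $p-1$ times the exceptional curve.
\end{rem}

\section{Geometric non-reducedness and varieties of general type}

This section is devoted to Theorem~\ref{0lower}.
We keep the notation of Section~\ref{s-main}.

For a coherent sheaf $\MN$ and a divisor $A$ on a regular variety, write $\MN\succeq-A$
if $\MN$ has a finite filtration by coherent subsheaves such that each graded piece,
twisted by $A$, is generated by its global sections at the generic point.
The following properties will be used.
\begin{enumerate}
\item[(a)] The condition is stable under extensions and under increasing $A$.
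\item[(b)] If $\MN\succeq-A$ and $\MN\to\MN'$ is generically surjective, then $\MN'\succeq-A$.
\item[(c)] If $\MN\succeq-A$ has a nonzero map to a torsion-free sheaf $\mathcal T$,
then $H^0(\mathcal T(A))\neq0$.
\end{enumerate}
For (b), take the image of the filtration.
For (c), take the first step of the filtration on which the map is nonzero.

\begin{thm}\label{lower}
Suppose that $K(V)=K$, and put $n:=\dim X$.
Then $K_{Y'}+\frac{n(n+3)}2D$ is linearly equivalent to an effective divisor.
Hence so is $K_Y+\frac{n(n+3)}2D$.
\end{thm}

\begin{proof}
We may remove closed subsets of codimension at least two.
So we assume that all the $X_i$ are regular,
that $\MO_{X_i}$ is locally of the form $\MO_{X_{i-1}}[x]/(x^p-a)$,
that $Y'$ is smooth over $k'$,
and that $\MG_0:=\Omega_{X/k}/({\rm torsion})$ is locally free.
Put $\MG:=g^*\MG_0$, and let $\MN_0$ be the kernel of $\MG\to\Omega_{Y'/k'}$.
This map is generically surjective because $K'=Kk'$.
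Thus $\MN_0$ is saturated of corank $n$.

\medskip
\textbf{Step 1:} $\MN_0\succeq-D$.

Let $\MN^{(i)}$ be the kernel of $\Omega_{X_i/k}|_{Y'}\to\Omega_{Y'/k'}$.
As $\MN_0$ is a quotient of $\MN^{(0)}$, it is enough to prove
$\MN^{(i)}\succeq-(D_{i+1}+\dots+D_m)$, which we do by descending induction.
The sheaf $\MN^{(m)}$ is generated by $\Omega_{k'/k}$, which settles $i=m$.

Identify $\Omega_{X_i/X_{i-1}}$ with $\MO(D_i)$ by $dt_i\mapsto1$.
Locally we have $\Omega_{X_i/k}=(\Omega_{X_{i-1}/k}|_{X_i})/(da)\oplus\MO_{X_i}dx$.
Hence there is an exact sequence
$$\MO(pD_i)\to\Omega_{X_{i-1}/k}|_{X_i}\to\Omega_{X_i/k}\to\MO(D_i)\to0,$$
whose first map is $(dy)^{\otimes p}\mapsto d(y^p)$.
Pulling back by the flat morphism $Y'\to X_i$, we obtain an exact sequence
$$\MO(pD_i)\to\MN^{(i-1)}\to\MN^{(i)}\xrightarrow{\ \lambda\ }\MO(D_i).$$
Since $t_i\in k'$, the form $dt_i$ is a global section of $\MN^{(i)}$, and $\lambda(dt_i)=1$.
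So $\theta\mapsto\theta-\lambda(\theta)dt_i$ defines a generically surjective map
$\MN^{(i)}(-D_i)\to\ker\lambda$.
By (a) and (b), $\MN^{(i-1)}\succeq-(D_i+\dots+D_m)$.

\medskip
\textbf{Step 2:} A proper subspace $N\subset\Omega_{K/k}\otimes_KK'$
which contains the generic stalk of $\MN_0$ is not defined over $K$.

Otherwise some nonzero $k$-derivation $\partial$ of $K$ annihilates $N$.
Let $\sum a_l\otimes c_l$ belong to $I=\ker(K\otimes_kk'\to K')$.
Then $\sum c_l\,da_l$ vanishes in $\Omega_{K'/k'}$, so $\sum da_l\otimes c_l\in N$,
and $\sum\partial(a_l)c_l=0$.
This shows $(\partial\otimes1)I\subset I$.
By Lemma~\ref{fod}(2), $\partial$ vanishes on $K(V)=K$, a contradiction.

\medskip
\textbf{Step 3:} There are saturated subsheaves $\MN_0\subset\MN_1\subset\dots\subset\MN_n=\MG$
such that $(\MN_j/\MN_{j-1})((j+1)D)$ has rank one and has a nonzero section.

Suppose that $\MN_0,\dots,\MN_{j-1}$ have been constructed, where $j\leq n$.
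Then $\MN_{j-1}\succeq-jD$ by Step~1 and (a).
Let $i$ be the least index such that the generic stalk of $\MN_{j-1}$ is defined over $K_i$.
By Step~2, $i\geq1$.
By flatness, $\MN_{j-1}$ is the pull-back of a saturated subsheaf $\MN'\subset\MG_0|_{X_i}$.
The sheaf $\MG_0|_{X_i}$ comes from $X_{i-1}$, so it has a canonical connection relative to $X_{i-1}$.
This connection induces an $\MO_{X_i}$-linear map
$$\MN'\to(\MG_0|_{X_i}/\MN')\otimes\Omega_{X_i/X_{i-1}}.$$
The map is nonzero by Lemma~\ref{fod} and the choice of $i$,
because the kernel of $d/dt_i$ on $K_i$ is $K_{i-1}$.
Pulling back, we get a nonzero map $\MN_{j-1}\to(\MG/\MN_{j-1})(D)$.
By (c), $(\MG/\MN_{j-1})((j+1)D)$ has a nonzero section.
Let $\MN_j/\MN_{j-1}$ be the saturated subsheaf of rank one which it determines.

\medskip
By Step~3, the class $c_1(\MG/\MN_0)+\sum_{j=1}^n(j+1)D$ is effective.
Since $\MG/\MN_0\subset\Omega_{Y'/k'}$ has full rank, so is $K_{Y'}-c_1(\MG/\MN_0)$.
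The sum of these two classes is $K_{Y'}+\frac{n(n+3)}2D$.
\end{proof}

\begin{cor}\label{gentype}
Let $X$ be any normal variety over $k$, and put $n:=\dim V$.
If $p>\binom{n+2}2$, then every proper normal model of $V$ has big canonical divisor.
\end{cor}

\begin{proof}
Put $L:=K(V)$.
By Step~4 of the proof of Theorem~\ref{main},
the nilradical of $L\otimes_kk_\infty$ is defined over no proper subfield of $L$ containing $k$.
So we may replace $X$ by the given model, and assume that $X$ is proper and $K(V)=K$.
The hypothesis means that $c:=p-1-\frac{n(n+3)}2$ is positive. We have
$$g^*K_X\sim\big(K_{Y'}+\tfrac{n(n+3)}2D\big)+cD,\qquad\tfrac{d(p-1)}2D\geq g^*\varphi^*H.$$
Apply Theorem~\ref{lower} and push forward by $g$.
Then a positive multiple of $K_X$ is linearly equivalent to
the sum of $\varphi^*H$ and an effective divisor.
The divisor $\varphi^*H$ is big, since $\varphi$ is birational onto $V$.
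\end{proof}

\begin{ex}\label{weighted}
Let $1\leq n<p$, $k':=\mathbb F_p(t_1,t_2)$ and $k:=\mathbb F_p(t_1^p,t_2^p)$.
Let $Y':=\PP(1,1,2,\dots,n)$ over $k'$, with coordinates $x_0,\dots,x_n$, and put $a_i:=x_i/x_0^i$.
The derivation
$$\partial:=\frac\partial{\partial t_1}+a_1\frac\partial{\partial t_2}
+a_2\frac\partial{\partial a_1}+\dots+a_n\frac\partial{\partial a_{n-1}}$$
of $K':=K(Y')$ satisfies $\partial^p=0$.
Put $K:=\ker\partial$ and $\MO_X:=\MO_{Y'}\cap K$.
Then $X$ is a normal projective variety with $H^0(X,\MO_X)=k'\cap K=k$,
and $K'=K(t_1)$ has degree $p$ over $K$.

Write $t_2=\sum_{i<p}\alpha_it_1^i$ with $\alpha_i\in K$.
The kernel of $K\otimes_kk'\to K'$ is generated by this relation,
so $K(V)=k(\alpha_0,\dots,\alpha_{p-1})$.
The field $K(V)(t_1)$ contains $t_2$ and all $a_i=\partial^it_2$, so it equals $K'$.
Comparing degrees, we get $K(V)=K$.

Since $\partial=d/dt_1$, the divisor $D$ is the polar divisor of $\partial$.
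Now $\partial$ preserves $k'[a_1,\dots,a_n]$ and raises weighted degrees by at most one,
while $\partial t_2=a_1$. Hence $D=\{x_0=0\}$, and
$$f^*K_X\sim K_Y+(p-1)D\sim\Big(p-2-\tbinom{n+1}2\Big)D.$$
Thus $K_X$ is not big if $p\leq\binom{n+1}2+2$.

Note that $k'=k^{1/p}$, that the class group of $Y'$ is torsion-free, and that $|D|$ is a pencil.
So the linear system $\mathfrak C$ of \cite{JW} maps $X$ to at most a curve.
On the other hand, $K\otimes_LLk'$ is reduced only if $L$ contains the $\alpha_i$,
that is, only if $L=K$.
For $n\geq2$ this contradicts \cite[Theorem~1.1(4)]{JW}.
\end{ex}

\begin{ex}\label{sharp}
Take $n=p-1$ in Example~\ref{weighted}. We choose another model of $K$.
Put $\partial^*:=a_1^{-1}\partial=d/dt_2$ and $a_i^*:=(\partial^*)^it_1$.
As $(\partial^*)^p=0$, the derivation $\partial^*$ preserves $k'[a_1^*,\dots,a_n^*]$.
We have $a_1^*=1/a_1$, and by induction
$$a_i^*\in-a_1^{-(i+1)}a_i+k'[a_1^{\pm1},a_2,\dots,a_{i-1}]\qquad(2\leq i\leq n).$$
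Glue $\Spec k'[a_1,\dots,a_n]$ and $\Spec k'[a_1^*,\dots,a_n^*]$ to a bundle $Y'\to\PP^1$,
and again put $\MO_X:=\MO_{Y'}\cap K$.
Then $D=\{a_1^*=0\}$, and the Jacobian of the gluing gives $K_{Y'}\sim-\frac{n(n+3)}2D$.

Order the monomials in $a_n,\dots,a_2$ lexicographically.
If a regular function on $Y'$ has leading monomial $\prod a_i^{e_i}$,
its leading coefficient is a section of $\MO_{\PP^1}(-\sum(i+1)e_i)$.
So all regular functions are constant.
Hence $K_Y+cD$ is not $\Q$-linearly equivalent to an effective divisor
for any rational number $c<\frac{n(n+3)}2$.
\end{ex}

\section{Counterexamples to base point freeness}

We conclude with Theorem~\ref{0counter}.
In both examples one may replace $k$ by its algebraic closure in $K(X)$.
This is a subfield of $k'$, and the replacement changes neither $W$ nor $K_X$.

\begin{thm}\label{not-nef}
In characteristic three, there is a regular quasi-projective variety $X$
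such that $W$ is normal and $f^*K_X-K_Y$ has negative degree on a proper curve.
\end{thm}

\begin{proof}
Let $F$ be algebraically closed of characteristic three.
Let $T$ be the total space of $\MO(-1)^{\oplus3}\oplus\MO(2)^{\oplus3}$ over $\PP^1_F$.
It carries tautological sections $u_1,u_2,u_3$ of $\MO_T(-1)$ and $c_1,c_2,c_3$ of $\MO_T(2)$.
Define $\widetilde Y\subset T\times\PP^2$ by
$$\textstyle\sum u_ix_i=0,\qquad\sum c_ix_i^3=0.$$
These equations are sections of $\MO(-1,1)$ and $\MO(2,3)$.
The scheme $\widetilde Y$ is a vector bundle over $\PP^1\times\PP^2$, hence a smooth variety.
Let $h:\widetilde Y\to T$ be the projection.
Then $Y_0:=\Spec_Th_*\MO_{\widetilde Y}$ is normal.

The cross product of $(c_i)$ and $(u_i^3)$ vanishes on a subset $\Sigma\subset T$ of codimension two.
On $\widetilde Y$, the vector $(x_i^3)$ is orthogonal to both factors.
So the cross product equals $\mu\cdot(x_i^3)$, where $\mu$ is a section of $\MO(-1,-3)$
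without zeros over $T\setminus\Sigma$.
It follows that $h$ is finite and purely inseparable of degree three over $T\setminus\Sigma$.
By adjunction $\omega_{\widetilde Y/T}=\MO(1,1)$,
and $\mu$ identifies its cube with $\MO(2,0)$ over $T\setminus\Sigma$. Therefore
\begin{equation}\label{three}
\MO_{Y_0}(3K_{Y_0/T})\simeq\MO_T(2)|_{Y_0}.
\end{equation}

The ideal of $\widetilde Y$ has the Koszul resolution
$0\to\MO(-1,-4)\to\MO(1,-1)\oplus\MO(-2,-3)$.
Taking higher direct images to $T$ yields
$$h_*\MO_{\widetilde Y}/\MO_T\simeq
\ker\big(\MO_T(-1)^{\oplus3}\xrightarrow{(u_1,u_2,u_3)}\MO_T(-2)\big).$$
This kernel is generated by three global sections, the Koszul relations among the $u_i$.
All the sheaves here are bigraded by the degrees in $u$ and $c$.
The generators of $\MO_T(-1)^{\oplus3}$ have bidegree $(1,1)$,
so the three sections have bidegree $(2,1)$.
The corresponding part of $H^1(T,\MO_T)$ is $H^1(\PP^1,\MO^{\oplus18})=0$.
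Thus they lift to global functions $z_1,z_2,z_3$ on $Y_0$,
and $\MO_{Y_0}=\MO_T[z_1,z_2,z_3]$ with $z_i^3\in\MO_T$.

Put $k':=F(t_1,t_2,t_3)$ and $k:=F(t_1^3,t_2^3,t_3^3)$.
Define $X\subset T\times_F\mathbb A^3_k$ by $w_i^3+z_i^3=t_i^3$ for $i=1,2,3$.
It is the generic fiber of a morphism $T\times\mathbb A^3_F\to\mathbb A^3_F$, so it is a regular variety.
By adjunction, $K_X$ is the pull-back of $K_T$.
The substitution $w_i=t_i-z_i$ gives a bijective closed immersion $Y_0\otimes_Fk'\to X\otimes_kk'$.
Hence $W=Y=Y_0\otimes_Fk_\infty$ is normal.
By (\ref{three}), $3(f^*K_X-K_Y)$ is the pull-back of $\MO_{\PP^1}(-2)$.
It has negative degree on the curve lying over the zero section of $T$.
\end{proof}

\begin{thm}\label{not-free}
In characteristic two, there is a regular projective curve $X$
such that $W$ is smooth and $|f^*K_X-K_Y|$ has a base point.
\end{thm}

\begin{proof}
We construct a variety of dimension $20$ for which $W$ is regular in codimension one
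and $|f^*K_X-K_Y|$ has a fixed component. Then we cut it down to a curve.

\medskip
\textbf{Step 1:} The construction.

Let $F$ be algebraically closed of characteristic two,
$k':=F(t_1,t_2,t_3)$ and $k:=F(t_1^8,t_2^8,t_3^8)$.
Let $S:=k'[c_{ji}\mid1\leq j\leq3,\ 1\leq i\leq7]$ be the polynomial ring with $\deg c_{ji}=i$.
Put $P:=\operatorname{Proj}S$, $\widetilde K:=K(P)$ and $\widehat K:=\operatorname{Frac}S$.
In $\widehat K[\sigma]/(\sigma^8)$ define
$$\gamma_j:=\sum_{i=1}^7c_{ji}\sigma^i,\qquad s:=\gamma_1,\qquad
\gamma_l=:\sum_{i=1}^7a_{li}s^i\quad(l=2,3).$$
Put $b_i:=c_{1i}/c_{11}^i$ for $2\leq i\leq7$.
Then $a_{li}-c_{li}/c_{11}^i$ is a polynomial in the $b$'s and the $c_{lh}/c_{11}^h$ with $h<i$.
So the $a_{li}$ and $b_i$ are coordinates on the affine space $\{c_{11}\neq0\}\subset P$.

Define $\alpha_{li}$ by $\sum_{i=0}^7\alpha_{li}(t_1+s)^i=t_l+\gamma_l$.
Then $F[t_1,t_2,t_3,a]=F[t_1,\alpha]$ is a polynomial ring in $17$ variables. Put
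$$K:=F(t_1^8,\alpha,b^8)\ \subset\ K':=F(t_1,\alpha,b^8)=k'(a,b^8).$$
We have $k\subset\widetilde K^8\subset K$, and $K'=K(t_1)=Kk'$ has degree $8$ over $K$.
Identify $\widehat K\otimes_KK'$ with $\widehat K[\sigma]/(\sigma^8)$ by $1\otimes t_1=t_1+s$,
and put $\tau(y):=1\otimes y$ for $y\in K'$. By Taylor expansion,
\begin{equation}\label{taylor}
\tau(t_j)=t_j+\gamma_j,\qquad\tau(b_i^8)=b_i^8,\qquad
\tau(a_{li})=\sum_{h=0}^{7-i}\tbinom{i+h}ia_{l,i+h}s^h.
\end{equation}
The kernel of the map $\widehat K\otimes_kk'\to\widehat K[\sigma]/(\sigma^8)$,
$1\otimes t_j\mapsto t_j+\gamma_j$, is generated by the two elements
$1\otimes t_l-\sum\alpha_{li}\otimes t_1^i$.
Its smallest field of definition is therefore $k(\alpha)$.
This description shows that $K=k(\alpha)\widetilde K^8$ and $K'$
are stable under permutations of the index $j$.

Let $w_i$ be the $2$-adic valuation of $i!$, that is,
$$(w_0,\dots,w_7)=(0,0,1,1,3,3,4,4).$$
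Then $w_{i+h}\geq w_i+w_h$, with equality if $\binom{i+h}i$ is odd.
Let $v$ be the monomial valuation with $v(c_{ji})=-w_i$.
A star subdivision gives a projective toric birational morphism $Z\to P$
whose only exceptional divisor $E$ corresponds to $v|_{\widetilde K}$.
Define $X$ and $Y'$ by $\MO_X:=\MO_Z\cap K$ and $\MO_{Y'}:=\MO_Z\cap K'$.
They are the normalizations of the projective $k$-variety $(Z,\MO_Z^8)$ in $K$ and $K'$.
The variety $Y'$ is the base change to $k'$ of a normal variety over $F$, so $k'$ is large.

\medskip
\textbf{Step 2:} $W'=Y'$ in codimension one.

Let $R\subset R'\subset\widetilde R$ be the local rings of $X$, $Y'$, $Z$ at a prime divisor, and put
$$\Lambda:=\widetilde R\otimes_RR[k']=\widetilde R[\gamma_1,\gamma_2,\gamma_3].$$
As $\widetilde R$ is faithfully flat over $R$,
the equality $R'=R[k']$ follows from $\tau(R')\subset\Lambda$.
Since $\tau(y)-y$ is nilpotent,
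it is enough to check this inclusion on a subring of which $R'$ is a localization.

Suppose first that the divisor is not $E$.
By symmetry we may assume that it meets $\{c_{11}\neq0\}$.
Then $\Lambda=\widetilde R[s]$ and $R'$ is a localization of $k'[a,b^8]$, so (\ref{taylor}) applies.

Now consider $E$. Let $\pi$ be a uniformizer of $\widetilde R$, and put $\bar\sigma:=c_{11}\sigma$.
Then $\Lambda_0:=\bigoplus_{i}\widetilde R\,\pi^{-w_i}\bar\sigma^i$ is a ring containing the $\gamma_j$.
It also contains
$$x_1:=s,\qquad x_2:=\frac{s^2}\pi=\frac{\bar\sigma^2+b_2^2\bar\sigma^4+b_3^2\bar\sigma^6}\pi,
\qquad x_3:=\frac{s^4}{\pi^3}=\frac{\bar\sigma^4}{\pi^3}.$$
The square-free monomials in $x_1,x_2,x_3$ are the elements $\pi^{-w_i}s^i$.
They form another basis of $\Lambda_0$, as the transition matrix is unitriangular.
In particular $v(a_{li})\geq-w_i$.
The change of coordinates in Step~1 is triangular,
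so $v|_{\widetilde K}$ is the monomial valuation in $a,b$ with $v(a_{li})=v(b_i)=-w_i$.

We have $\Lambda_0/\pi=(\widetilde R/\pi)[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2)$.
The linear parts of $\gamma_1,\gamma_2,\gamma_3$ have determinant
$\pi^4(a_{22}a_{34}-a_{24}a_{32})$, which is a unit.
By Nakayama's lemma,
\begin{equation}\label{lattice}
\Lambda=\Lambda_0=\bigoplus_{i=0}^7\widetilde R\,\pi^{-w_i}s^i.
\end{equation}
By (\ref{taylor}) and the equality case of $w_{i+h}\geq w_i+w_h$,
the element $\tau(a_{li})/a_{li}$ is a unit of $\Lambda$.
Hence $\tau(y)\in\Lambda$ for every Laurent monomial $y$ in $a,b^8$ with $v(y)\geq0$.
The ring $R'$ is a localization of the $k'$-algebra generated by these monomials.
This completes Step~2.

\medskip
\textbf{Step 3:} Every section of $C:=g^*K_X-K_{Y'}$ vanishes along the image of $E$.

In codimension one we have
$\MO_{Y'}\otimes_{\MO_X}\MO_{Y'}=\mathcal Hom_{\MO_X}(\omega_{Y'/X},\MO_{Y'})$.
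The annihilator of the ideal of the diagonal consists of the $\MO_{Y'}$-linear maps,
so it is isomorphic to $\MO_{Y'}(C)$.
Its generic stalk is $K's^7$, and by Step~2 its stalk at a prime divisor is $K's^7\cap\Lambda$.

Let $ys^7$ be a global section, and put $\Phi:=yc_{11}^7$.
Then $ys^7=(\Phi/c_{j1}^7)\gamma_j^7$.
At the prime divisors of $\{c_{j1}\neq0\}\subset P$ we have $\Lambda=\widetilde R[\gamma_j]$,
so $\Phi\in S[c_{j1}^{-1}]$ for each $j$.
Hence $\Phi\in S$ is homogeneous of degree $7$.
By (\ref{lattice}), we have to prove $v(\Phi)>-4$.
Call the list of second indices of a monomial its \emph{type}.
A monomial of degree $7$ has $v>-4$ unless its type is one of
$$(7),\quad(2,5),\quad(3,4),\quad(1,6),\quad(1,2,4).$$
We show that these types do not occur in $\Phi$.

The substitution $\sigma\mapsto\sigma+\epsilon\sigma^{r+1}$ with $\epsilon^2=0$
induces a $k'$-derivation $e_r$ of $S$.
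It sends $c_{ji}$ to $(i-r)c_{j,i-r}$ for $i>r$, and to zero otherwise.
For $r=1,2$, the nonzero values are
$$e_1:\ c_{j2}\mapsto c_{j1},\ c_{j4}\mapsto c_{j3},\ c_{j6}\mapsto c_{j5},\qquad
e_2:\ c_{j3}\mapsto c_{j1},\ c_{j5}\mapsto c_{j3},\ c_{j7}\mapsto c_{j5}.$$
The substitution preserves the identities $\gamma_l=\sum a_{li}\gamma_1^i$, so $e_r$ kills the $a_{li}$.
It also kills $c_{11}$ and all squares. Thus $e_1\Phi=e_2\Phi=0$.

Under $e_2$, a monomial of type $(5)$, $(2,3)$, $(1,4)$ or $(1,2,2)$ arises from exactly one monomial,
which has type $(7)$, $(2,5)$, $(3,4)$ or $(2,2,3)$ respectively.
So these four types do not occur in $\Phi$.
Under $e_1$, a monomial of type $(1,5)$ arises from one monomial of type $(1,6)$,
and otherwise only from type $(2,5)$.
Likewise, a monomial of type $(1,2,3)$ arises from one monomial of type $(1,2,4)$,
and otherwise only from type $(2,2,3)$.
So the types $(1,6)$ and $(1,2,4)$ do not occur either.

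\medskip
\textbf{Step 4:} Restriction to a curve.

Let $U\subset X$ be the open set over which $X$ is regular, $W'=Y'$, and $Y'$ is smooth over $k'$.
Its complement has codimension at least two.
Let $G$ be a general hypersurface section of $X$ of large degree.
Since $g^{-1}(U)$ is a closed subscheme of $U\otimes_kk'$ and $k$ is infinite,
Bertini's theorem shows that $g^{-1}(G\cap U)$ is smooth over $k'$.
As $G$ avoids any prescribed finite set of points, $g^{-1}(G)$ is normal
and the restriction of $\MO_{Y'}(C)$ to it is reflexive (cf.\ \cite[Section~1.1]{HL}).

Recall the lemma of Enriques--Severi--Zariski (\cite[Expos\'e~XII, \S1]{SGA2}):
if a coherent sheaf on a projective scheme has depth at least two at all closed points,
then $H^1$ of its sufficiently negative ample twists vanishes.
Applied to $\MO_{Y'}$ and $\MO_{Y'}(C)$, it shows that $g^{-1}(G)$ is connected
and that every section of $C$ on $g^{-1}(G)$ extends to $Y'$.

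Repeating this, we obtain a complete intersection curve $\Gamma\subset U$
such that $\Gamma':=g^{-1}(\Gamma)$ is connected and smooth over $k'$,
and every section of $C|_{\Gamma'}$ extends to $Y'$.
The morphism $\Gamma'\to\Gamma$ is faithfully flat, so $\Gamma$ is a regular projective curve.
Since $\Gamma'$ is a closed subscheme of $\Gamma\otimes_kk'$, the curve
$(\Gamma\otimes_kk_\infty)_{\red}=\Gamma'\otimes_{k'}k_\infty$ is smooth.
By adjunction, $g^*K_\Gamma-K_{\Gamma'}\sim C|_{\Gamma'}$.
Being an intersection of ample divisors, $\Gamma'$ meets the image of $E$.
By Step~3 the points of intersection are base points of $|C|_{\Gamma'}|$,
and they remain so over $k_\infty$.
Thus $\Gamma$ is the required curve.
\end{proof}

\end{document}
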